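# Moduli of log mixed Hodge structures without polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui constructed moduli spaces of log mixed Hodge structures with given polarizable graded quotients. We prove that these spaces exist, as separated relative log manifolds, for arbitrary graded quotients. Néron models exist in the same generality. When the graded quotients vary as well, we obtain a stack which is étale locally a log manifold. We show that it need not be Hausdorff, even when its open part is.

**Contents**

§1. Log mixed Hodge structures

§2. The moduli problem and the main results

§3. Asymptotics of nilpotent orbits

§4. Proofs of the main results

§5. Néron models

§6. Examples and complements

## Introduction

In [KNU], Kato, Nakayama and Usui attach moduli spaces of log mixed Hodge structures (LMH) to weak fans. Their main theorem has two forms. In the absolute form ([KNU] 2.5.1–2.5.6, 2.6.6), the graded quotients are polarized and vary. In the relative form ([KNU] 3.2.8, 3.3.3), they are polarizable log Hodge structures given over a base $S$. At the beginning of [KNU] §3, the authors state the expectation that the relative form does not need polarizability. We prove this, and we determine how much of the absolute form survives.

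In more detail, the results are as follows.

(A) For arbitrary given graded quotients, the functor of LMH with local monodromy in a weak fan is represented by a relative log manifold which is separated over $S$ (Theorem 2.2.1). Néron models and connected Néron models exist without polarizability (Theorem 5.1).

(B) If some or all of the graded quotients are allowed to vary, the moduli stack has an étale covering by relative log manifolds (Theorem 2.2.2).

(C) There is a form of separatedness which involves no fan. Over an fs log analytic space, the isomorphisms between two LMH with the same graded quotients are parametrized by a finite morphism (Theorem 2.2.3).

One would like to add Hausdorffness to (B), at least when the discrete group acts properly and freely on the open period domain. This is false, already for complex tori of dimension two (6.2). In (A), the admissibility of local monodromy cannot be replaced by the weaker condition [KNU] 1.2.6 (2), although the two agree in the polarized case (6.3). The existence of complete weak fans is not discussed here.

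To our knowledge, the only non-polarizable case of (A) known before is that of log complex tori, where the graded quotients are $\mathbf Z$ and a structure of type $(0,-1)+(-1,0)$ ([KKN08]; see [KNU] 7.1.4). The later constructions in [Sc12], [KNU21], [DR23] and [DT25] assume polarizability. For graded polarized variations, the analyticity of closures of zero loci, which follows from (C), is known by [BP13], [Sc12], [BPS10] and [KNU11].

The proofs in [KNU] rest on the space of $\mathrm{SL}(2)$-orbits. Kato [K14] proposed to obtain $\mathrm{SL}(2)$-orbit theorems without polarization by a reduction to the polarized case, but Brosnan, Pearlstein and Robles [BPR16] showed that this reduction fails in general. We use no $\mathrm{SL}(2)$-orbit theorem. Our main tool is a rigidity theorem for integral Hodge classes (3.3.1). Its induction on the scales of degeneration is modeled on Cattani–Deligne–Kaplan [CDK95], and the rescaling in §3.2 is that of Cattani–Kaplan–Schmid [CKS86]. The point is that admissibility and Deligne's operator $\delta$ suffice for both. The charts in §4 are modeled on those of [KU09].

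The paper is arranged as follows. In §1, we fix the notions of LMH and nilpotent orbit without polarization. In §2, we state the results. In §3, we prove the estimates, and in §4 we deduce the results of §2. In §5, we construct Néron models. The examples are in §6. Numbers in [KNU] refer to the arXiv version of November 2010.

## §1. Log mixed Hodge structures

### §1.1. Review

**1.1.1.** We work in the category $\mathcal B(\log)$ ([KU09], [KNU] §1.1). Its objects are locally subsets of fs log analytic spaces, with the strong topology and the restricted sheaves $\mathcal O$ and $M$. It has fiber products. A subset of an object is open if and only if its inverse image under every morphism from an analytic space is open. A morphism whose image lies in a strong subspace factors through that subspace.

A *relative log manifold* over $S$ is locally open in a strong subspace
$$\{u\in U\mid \omega_1=\dots=\omega_n=0\text{ in }\omega^1_u\}.$$
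Here $U$ is open in the base change to $S$ of a log smooth morphism of fs log analytic spaces, and the $\omega_k$ are log $1$-forms on $U$. We call an object *separated over $S$* if any two distinct points with the same image in $S$ have disjoint neighborhoods.

For a point $t$, put $C(t)=\operatorname{Hom}(M_t/\mathcal O_t^\times,\mathbf R_{\ge0})\subset \pi_1(t^{\log})\otimes\mathbf R$.

**1.1.2.** Cones are finitely generated and sharp, and "interior" means relative interior. Let $\sigma$ be rational for a lattice $L\subset\sigma_{\mathbf R}$. Put $\operatorname{toric}_\sigma=\operatorname{Spec}(\mathbf C[\sigma^\vee\cap L^*])_{\rm an}$, and let $\mathbf e:\sigma_{\mathbf C}\to L\otimes\mathbf C^\times$ be the exponential with kernel $L$. Every point of $\operatorname{toric}_\sigma$ has the form $q=\mathbf e(z)0_\tau$, where $\tau$ is a face and $0_\tau$ is the standard point of its orbit. The element $z$ is unique modulo $\tau_{\mathbf C}+L$. We write $\tau=\sigma(q)$.

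**1.1.3.** Let $\sigma$ act linearly, by commuting nilpotent operators, on a filtered real vector space $(V,W)$. The action is *admissible* ([KNU] 1.2.2) if there are $\sigma$-stable filtrations $M(\tau)$, one for each face $\tau$, with the following properties. We have $M(0)=W$, and the elements of $\tau$ lower $M(\tau)$ by $2$. If $\tau'$ is the smallest face containing $\tau$ and $N$, then $M(\tau')$ is the relative monodromy filtration $M(N,M(\tau))$.

Admissibility is preserved by $\operatorname{Hom}$ and by pull-back along maps of cones ([KNU] 1.2.2.1, 1.2.3). By [KNU] 1.2.1.3,
$$\operatorname{Ker}N\cap W_w\subset M(N,W)_w.\tag{1}$$

We say that $N$ is *transversal* to a filtration $F$ if $NF^p\subset F^{p-1}$ for all $p$.

**1.1.4.** Fix a lattice $H_0$, a rational filtration $W$ on $H_{0,\mathbf R}$, and numbers $h^{p,q}=h^{q,p}$. Let $\check D$ be the manifold of all filtrations $F$ on $H_{0,\mathbf C}$ with $\dim\operatorname{gr}_F^p\operatorname{gr}^W_{p+q}=h^{p,q}$. No bilinear form is given. Let $D\subset\check D$ be the open set of mixed Hodge structures (MHS).

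Let a lattice $L$ act on $(H_{0,\mathbf R},W)$ by commuting nilpotent operators whose exponentials preserve $H_0$. Let $q$ be a section of $L\otimes M_T^{\rm gp}$, and let $F:T\to\check D$ be a morphism. The *logarithms* $z=(2\pi i)^{-1}\log q$ form an $L$-torsor on $T^{\log}$. Twisting $H_0$ by this torsor gives a local system with trivializations $\nu_z$ such that $\nu_{z+l}=\exp(l)\nu_z$. We denote by $H(q,F)$ the pre-LMH whose Hodge filtration is $\exp(z)F$ in the trivialization $\nu_z$.

As in [KNU] §2–§3, Hodge filtrations are required to induce filtrations by subbundles on the graded quotients. By [KU09] 2.3.7, a pre-LMH with unipotent local monodromy is, near any point $t$, of the form $H(c,F)$. Here $L=\pi_1(t^{\log})$ and $c:T\to\operatorname{toric}_{C(t)}$ is a chart. Its *specializations* at $t$ are the filtrations $\exp(z)F(t)$ with $z\in C(t)_{\mathbf C}$. A specialization is *sufficiently twisted* if $f(\operatorname{Im}z)\gg0$ for a set of non-zero generators $f$ of $C(t)^\vee$.

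The pre-LMH is an *LMH* ([KNU] 1.3.1) if the following hold at each point $t$.

(1) The action of $C(t)$ is admissible.

(2) $C(t)$ is transversal to the specializations.

(3) For each face $\tau$ of $C(t)$, the filtration $M(\tau)$ and any sufficiently twisted specialization form an MHS.

**1.1.5.** We use Deligne's bigrading and [CKS86] (2.20). For a real MHS $(M,F)$, there is a unique real operator $\delta$, lowering both indices of the bigrading, such that $(M,\exp(-i\delta)F)$ is split over $\mathbf R$. It preserves every sub-MHS, commutes with morphisms of type $(-1,-1)$, and depends continuously on $F$.

### §1.2. Nilpotent orbits

**1.2.1.** We say that $(\sigma,F)$ *generates a nilpotent orbit* on $(V,W)$ if $\sigma$ is admissible, $\sigma$ is transversal to $F$, and $(M(\sigma),F)$ is an MHS in which each $W_w$ is a sub-MHS.

Then each $M(\tau)_w$ is also a sub-MHS. Indeed, the torus defining Deligne's bigrading preserves $W$ and rescales each $N\in\sigma$. So it preserves $M(N,W)$, by the uniqueness of this filtration.

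For a subspace $E$, put $\deg_FE=\sum p\dim\operatorname{gr}^p_FE_{\mathbf C}$ and $\deg_ME=\sum k\dim\operatorname{gr}^M_kE$.

**Lemma 1.2.2.** *A real subspace $E$ of an MHS $(M,F)$ is a sub-MHS if and only if $2\deg_FE=\deg_ME$.*

*Proof.* Give $E_k=\operatorname{gr}^M_kE$ the filtration induced from $E$. Since $F^pE_k\cap\overline{F^{k+1-p}E_k}=0$, we have $\dim F^pE_k+\dim F^{k+1-p}E_k\le\dim E_k$. Summing over $p$ gives $2\deg_FE_k\le k\dim E_k$, with equality exactly when $E_k$ is a Hodge structure of weight $k$. Now sum over $k$. ∎

**1.2.3.** If $M'=M(N,M)$, then $M'$ is symmetric about $w$ on $\operatorname{gr}^M_w$. Hence
$$\deg_{M'}M_w=\deg_MM_w.\tag{1}$$
For $F\in\check D$ we have $2\deg_FW_w=\deg_WW_w$. So for such $F$, the condition on $W_w$ in 1.2.1 is automatic.

**Proposition 1.2.4.** *The pre-LMH $H(c,F)$ is an LMH at $t$ if and only if $(C(t),F(t))$ generates a nilpotent orbit.*

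The "only if" part follows from 1.2.3. The converse is proved in 3.2.2.

**1.2.5.** Let $(\sigma,F)$ generate a nilpotent orbit, with $F\in\check D$. The Lie algebra $\mathfrak e=\operatorname{End}(H_{0,\mathbf C},W)$ inherits Deligne's bigrading. Put $\mathfrak q=\bigoplus_{p<0}\mathfrak e^{p,q}$. Then $X\mapsto\exp(X)F$ is an open immersion $\mathfrak q\to\check D$. For $N\in\sigma$,
$$N\text{ is transversal to }\exp(X)F\iff[X,N]=0.\tag{1}$$
Indeed, $N$ acts by an element of $\mathfrak e^{-1,-1}$. So $\exp(-\operatorname{ad}X)N-N$ lies in $\bigoplus_{p\le-2}\mathfrak e^{p,q}$, which is a complement of $F^{-1}\mathfrak e$.

## §2. The moduli problem and the main results

### §2.1. The moduli problem

**2.1.1.** Keep the data of 1.1.4, and fix a set $I\subset\mathbf Z$ of weights. Put $\operatorname{gr}_I=\bigoplus_{w\in I}\operatorname{gr}^W_w$ and $\check D'=\prod_{w\in I}\check D(\operatorname{gr}^W_w)$.

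Let $S$ be an object of $\mathcal B(\log)$. Let $Q=(H_{(w)})_{w\in I}$ be log Hodge structures on $S$ of weights $w$, with the given Hodge numbers. *They are not assumed polarizable.* Locally on $S$, we have $Q=H(q_S,F_S)$ for a strict morphism $q_S:S\to\operatorname{toric}_{\sigma'}$ and a morphism $F_S:S\to\check D'$. Here the lattice $L'$ of $\sigma'$ acts on each $\operatorname{gr}^W_wH_{0,\mathbf R}$, $w\in I$. We fix such a presentation, as in [KNU] 3.1.1.

The relative case is $I=\mathbf Z$. The absolute case is $I=\emptyset$, with $S$ a point and $\sigma'=0$.

**2.1.2.** The group $\sigma'_{\mathbf C}\times\operatorname{Aut}(H_{0,\mathbf C},W)$ acts on $\tilde D=\sigma'_{\mathbf C}\times\check D$ by $(a,g)(b,F)=(a+b,gF)$. Let $G$ be the subgroup of pairs $(a,g)$ with $\operatorname{gr}_Ig=\exp(a)$, and let $\mathfrak g$ be its Lie algebra. A prime denotes the first component of an element of $G$ or $\mathfrak g$. Fix any subgroup $\Gamma$ of
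$$G_{\mathbf Z}=G\cap(L'\times\operatorname{Aut}(H_0)).$$

A *nilpotent cone* is a rational cone in $\mathfrak g_{\mathbf R}$ whose first components lie in $\sigma'$ and whose second components are commuting nilpotent operators. A *weak fan* is a non-empty set $\Sigma$ of nilpotent cones which is closed under taking faces and satisfies:

(WF) If $\sigma,\tau\in\Sigma$ have a common interior point, and if $(\sigma,F)$ and $(\tau,F)$ generate nilpotent orbits for some $F\in\check D$, then $\sigma=\tau$.

Every fan is a weak fan. We fix a weak fan $\Sigma$ which is *strongly compatible* with $\Gamma$. This means that $\Sigma$ is $\operatorname{Ad}(\Gamma)$-stable and that $L_\sigma=\{l\in\sigma_{\mathbf R}\mid\exp l\in\Gamma\}$ spans $\sigma_{\mathbf R}$ for each $\sigma\in\Sigma$. We form $\operatorname{toric}_\sigma$ with the lattice $L_\sigma$.

**2.1.3.** For $q\in\operatorname{toric}_\sigma$ with image $\bar q\in\operatorname{toric}_{\sigma'}$, and for $x=(b,F)\in\tilde D$, put
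$$\pi(q,x)=(\mathbf e(b)\bar q,\ \exp(-b)\operatorname{gr}_IF)\in\operatorname{toric}_{\sigma'}\times\check D'.$$
Then $\pi(\mathbf e(a)q,x)=\pi(q,\exp(a)x)$ for $a\in\sigma_{\mathbf C}$.

Let $D_{S,\Sigma}$ be the set of triples $(s,\sigma,\exp(\sigma_{\mathbf C})x)$, with $s\in S$, $\sigma\in\Sigma$ and $x=(b,F)$, such that $(\sigma,F)$ generates a nilpotent orbit and $\pi(0_\sigma,x)=(q_S(s),F_S(s))$. The group $\Gamma$ acts on it.

**2.1.4.** Let $T$ be an object over $S$. Let $H$ be an LMH on $T$ with the given Hodge numbers and with an isomorphism $\operatorname{gr}_IH\simeq Q_T$. A *frame* is a local section $\phi=(b,\nu)$ on $T^{\log}$, where $b$ is a logarithm of $q_S$, and $\nu:(H_{\mathbf Z},W)\simeq(H_0,W)$ induces $\nu_b$ on $\operatorname{gr}_I$. Its *period* is $x(\phi)=(b,\nu F)$, a point of $\tilde D$ with values in $\mathcal O_T^{\log}$.

The frames form a $G_{\mathbf Z}$-torsor. A *level structure* is a $\Gamma$-subtorsor, and from now on frames are taken in it. For a frame $\phi$ at a point over $t$, the logarithm of its monodromy is a linear map $N_\phi:C(t)_{\mathbf R}\to\mathfrak g_{\mathbf R}$.

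We say that $H$ is *of type $\Sigma$* if for each $t$ and $\phi$ there is $\sigma\in\Sigma$ with the following two properties. The map $N_\phi$ sends the interior of $C(t)$ into the interior of $\sigma$. The cone $\sigma$ and the specializations of $\nu F$ generate nilpotent orbits.

By (WF), this $\sigma$ is unique; we call it the *cone of $\phi$*. Together with the $\exp(\sigma_{\mathbf C})$-orbit containing the specializations of $x(\phi)$, it defines a point $p(\phi)\in D_{S,\Sigma}$. This point is unchanged by pull-back, and $p(\gamma\phi)=\gamma p(\phi)$.

Let $\mathcal M(T)$ be the groupoid of such $H$ with level structure, of type $\Sigma$. Then $\mathcal M$ is a stack on $\mathcal B(\log)/S$. For $I=\mathbf Z$, it is the moduli problem of [KNU] 3.3.2; to compare the definitions, replace the cone there by its face spanned by $N_\phi C(t)$.

### §2.2. The main results

**Theorem 2.2.1.** *Assume $I=\mathbf Z$.*

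(i) *The objects of $\mathcal M$ have no non-trivial automorphisms, and $\mathcal M$ is represented by a relative log manifold over $S$ with underlying set $\Gamma\backslash D_{S,\Sigma}$.*

(ii) *This space is separated over $S$. In particular, it is Hausdorff if $S$ is.*

(iii) *For $\sigma\in\Sigma$, the morphism $\exp(L_\sigma)\backslash D_{S,\operatorname{face}(\sigma)}\to\Gamma\backslash D_{S,\Sigma}$ is a local isomorphism.*

**Theorem 2.2.2.** *For any $I$, there are relative log manifolds $T_p$ over $S$ and morphisms $T_p\to\mathcal M$ with the following property. For every object $T$ and every morphism $T\to\mathcal M$, the fiber products $T\times_{\mathcal M}T_p$ are representable, their projections to $T$ are local isomorphisms, and the images of these projections cover $T$.*

**Theorem 2.2.3.** *Let $H$ be an LMH on an fs log analytic space $T$, and let $e:\mathbf Z\to\operatorname{gr}^W_0H$ be a morphism. Consider the functor on $\mathcal B(\log)/T$ of morphisms $\mathbf Z\to H$ lifting $e$. It is represented by an fs log analytic space which is finite over $T$.*

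*In particular, the set of points with trivial log structure at which $e$ lifts has analytic closure in $T$.*

Assertion (C) of the Introduction is the case $H=\mathcal Hom(H^1,H^2)$, with $e$ the identity.

**Remark 2.2.4.** The condition (WF) is applied only in 2.1.4, 4.1.2 and 4.3.1. Each time, $F$ can be chosen so that $\operatorname{gr}_IF$ is an arbitrarily twisted specialization of $Q$ at a point $s$, with both cones mapping into $C(s)$. If $Q$ is polarized, such an $F$ generates nilpotent orbits in the polarized sense, so it is enough to require (WF) for those. Thus Theorem 2.2.1 contains [KNU] 3.2.8 and 3.3.3.

## §3. Asymptotics of nilpotent orbits

Throughout §3, $(\sigma,F)$ generates a nilpotent orbit on $(V,W)$.

### §3.1. Degenerating families

**3.1.1.** Since the strong topology need not be metrizable, we use ultrafilters. A *family* is indexed by a set with a fixed ultrafilter. Assertions about a family are meant on a member of the ultrafilter. After multiplying the index set by $\mathbf N$, we may assume that some real family tends to $\infty$.

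A bounded family of vectors converges. A bounded family in a fixed coset of a lattice is constant. We write $a=O(r^{-\infty})$ if $r^ea\to0$ for all $e\ge0$.

A family $y\in\sigma$ is *deep* if $f(y)\to\infty$ for all non-zero $f\in\sigma^\vee$. A family $(z,g)$ in $\sigma_{\mathbf C}\times\operatorname{Aut}(V_{\mathbf C},W)$ is *degenerating* if:

(1) $\operatorname{Re}z$ is bounded, $y=\operatorname{Im}z$ is deep, and $g\to1$.

(2) If $N\in\sigma$ and $r\ge0$ is a family with $y-rN\in\sigma$, then $[g,N]=O(r^{-\infty})$.

The next lemma explains the role of the strong topology.

**Lemma 3.1.2.** *Let $q:T\to\operatorname{toric}_\sigma$ and $X:T\to\operatorname{End}(V_{\mathbf C},W)$ be morphisms in $\mathcal B(\log)$ such that $X(t)$ commutes with $\sigma(q(t))$ for all $t$. Let $t\to o$ be a family, where $q(o)=0_\sigma$ and $X(o)=0$. Write $q(t)=\mathbf e(z)0_\tau$ with $\operatorname{Re}z$ bounded and $\operatorname{Im}z$ deep. Then $(z,\exp X(t))$ is degenerating.*

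Such a $z$ always exists: translate any choice by a lattice element and by a large interior element of $i\tau$.

*Proof.* Let $0\ne N\in\sigma$. Let $f_1,\dots,f_k$ be those members of a finite generating set of $\sigma^\vee\cap L^*$ which are positive on $N$. Put $m=\max_j|f_j(q)|$. Where $m=0$, we have $N\in\sigma(q)$, and hence $[X,N]=0$.

By the Nullstellensatz, on any analytic space over $T$ we have locally $|[X,N]|^d\le Cm$ for some $d$ and $C$. So the function $|[X,N]|\,|\log m|^e$, extended by zero where $m=0$, is continuous on every such space. By 1.1.1, it is continuous on $T$, and so it tends to $0$ along our family.

Finally, if $y-rN\in\sigma$, then $|f_j(q)|\le e^{-2\pi f_j(y)}\le e^{-2\pi rf_j(N)}$. Hence $r=O(|\log m|)$. ∎

**Lemma 3.1.3.** *A deep family can be written as $y=\sum_{j=1}^ny_jN_j+(\text{bounded})$, with the following properties.*

- *Each $N_j$ is a constant interior point of a face $\sigma_j$, and $\sigma_1\subset\dots\subset\sigma_n=\sigma$.*
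- *We have $\lambda_j:=y_j/y_{j+1}\to\infty$, where $y_{n+1}=1$.*
- *We have $y-\frac12y_jN_j\in\sigma$.*

*Proof.* If $y$ is unbounded, let $\theta_1=\lim y/|y|$, and subtract from $y$ its orthogonal projection to $\mathbf R\theta_1$. Repeat until the remainder is bounded. This gives $y=\sum r_j\theta_j+(\text{bounded})$, with $r_j/r_{j+1}\to\infty$ and $r_{n+1}=1$.

Let $f$ run over a finite set of non-zero generators of $\sigma^\vee$. Since $f(y)\to\infty$, the sequence $f(\theta_1),\dots,f(\theta_n)$ has a non-zero term, and the first such term is positive. Put $N_1=\theta_1$ and $N_j=\theta_j+m_jN_{j-1}$, with $m_j$ large. Then $f(N_j)\ge0$, with equality if and only if $f(\theta_1)=\dots=f(\theta_j)=0$.

Take $y_j=r_j-m_{j+1}r_{j+1}$ for $j<n$, and $y_n=r_n$. The last assertion follows from $y_jf(N_j)\le f(y)+O(1)$. ∎

**3.1.4.** Let $(z,g)$ be degenerating. Write $z=i\sum y_jN_j+\beta$, with $\beta\to\beta_0$. Replacing $F$ by $\exp(\beta_0)F$ and $g$ by $\exp(\beta)g\exp(-\beta_0)$, we assume $\beta=0$ in the rest of §3.

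Put $W^0=W$ and $W^j=M(\sigma_j)$. Then $W^k=M(N_k,W^j)$ for $j<k$.

For $k\le j$ we have $[g,N_k]=O(y_j^{-\infty})$. By linear algebra, there is $g_j=g+O(y_j^{-\infty})$ which preserves $W$ and commutes with $N_1,\dots,N_j$. It then preserves $W^0,\dots,W^j$. Put $g_0=g$ and
$$\Phi_j=\exp\Big(i\sum_{k>j}y_kN_k\Big)g_jF .$$
Thus $\Phi_0=\exp(z)gF$, and $N_1,\dots,N_j$ are transversal to $\Phi_j$. The operators $\exp(\pm iy_kN_k)$ with $k\ge j$ grow at most polynomially in $y_j$. Hence
$$\Phi_{j-1}=\epsilon_j\exp(iy_jN_j)\Phi_j,\qquad\epsilon_j=1+O(y_j^{-\infty}),\tag{1}$$
where $\epsilon_j$ preserves $W^0,\dots,W^{j-1}$.

### §3.2. Rescaling

**Proposition 3.2.1.** *There are constant filtrations $F_j$ $(0\le j\le n)$ and constant real gradings $Y_j$ of $W^j$ $(1\le j\le n)$ with the following properties. Put $a_j=\lambda_j^{Y_j/2}$ and $A_j=a_{j+1}\cdots a_n$.*

(i) *$(W^j,F_j)$ is an MHS. The $W^k_w$ with $k\le j$ are sub-MHS, and $N_1,\dots,N_j$ are transversal to $F_j$.*

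(ii) *$Y_j$ preserves $W^0,\dots,W^j$, and $[Y_j,N_k]=-2N_k$ for $k\le j$. Hence $A_jN_kA_j^{-1}=N_k/y_{j+1}$ for $k\le j+1$, $k\le n$.*

(iii) *$A_j\Phi_j=h_jF_j$, where $h_j\to1$ and $h_j$ preserves $W^0,\dots,W^j$.*

*Proof.* Start with $F_n=F$ and $h_n=g_n$. Suppose that (i) and (iii) hold for some $j\ge1$. Let $\tilde F=\exp(-i\delta)F_j$ be the split structure of 1.1.5, and let $Y_j$ be its weight grading. Then (ii) holds. Put $F_{j-1}=\exp(iN_j)\tilde F$.

On $\operatorname{gr}^{W^{j-1}}_w$, the pair $(W^j,\tilde F)$ is a split MHS, and $W^j$ is the monodromy filtration of $N_j$ centered at $w$. By the Lefschetz decomposition, this MHS is a sum of pieces $P\otimes\operatorname{Sym}^k(\mathbf Re_1\oplus\mathbf Re_0)$. Here $P$ is pure of weight $w-k$ with zero action, $e_p$ has type $(p,p)$, and $N_je_1=e_0$. The line $\mathbf C(e_1+ie_0)$ defines a Hodge structure of weight $1$. So $F_{j-1}$ is pure of weight $w$ on each piece, and $(W^{j-1},F_{j-1})$ is an MHS.

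For $E=W^k_w$ with $k<j$, Lemma 1.2.2 and 1.2.3 (1) give
$$2\deg_{F_{j-1}}E=2\deg_{F_j}E=\deg_{W^j}E=\deg_{W^k}E=\deg_{W^{j-1}}E .$$
So $E$ is a sub-MHS. Transversality is clear, which proves (i) for $j-1$.

Since $a_j\tilde F=\tilde F$, formula 3.1.4 (1) gives
$$A_{j-1}\Phi_{j-1}=(A_{j-1}\epsilon_jA_{j-1}^{-1})\,\exp(iN_j)\,\big(a_jh_j\exp(i\delta)a_j^{-1}\big)\,\tilde F .$$
The first factor tends to $1$, because $A_{j-1}^{\pm1}$ grow polynomially in $y_j$. The third tends to $1$, because $h_j\to1$ preserves $W^j$ and $\delta$ strictly lowers $W^j$. All factors preserve $W^0,\dots,W^{j-1}$. This proves (iii) for $j-1$. ∎

Being a Hodge structure is an open condition. So $(W^j,h_jF_j)$ is an MHS, and by 1.2.2 the $W^k_w$ with $k\le j$ are sub-MHS of it.

**Corollary 3.2.2.** *Let $(z,g)$ be degenerating, and assume that $g$ commutes with a face $\tau$. Then $(\tau,\exp(z)gF)$ generates a nilpotent orbit.*

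*Proof.* The operator $g$ preserves $M(\tau)$. The pair $(\sigma,F)$ also generates a nilpotent orbit on $(V,M(\tau))$: to a face $\rho$, attach the filtration of the face spanned by $\rho$ and $\tau$. Apply 3.2.1 to this orbit, with $j=0$. As $A_0$ is real and preserves $M(\tau)$, the pair $(M(\tau),\exp(z)gF)$ is an MHS.

The $W_w$ are sub-MHS by 1.2.2 and 1.2.3 (1), since $\exp(z)g$ preserves them. Admissibility and transversality are clear. ∎

The case $g=1$ proves the "if" part of 1.2.4. The real part of $z$ plays no role there, since it acts by a real automorphism preserving every $M(\tau)$.

### §3.3. Rigidity of integral Hodge classes

Assume that $V$ has a lattice $V_{\mathbf Z}$ for which all $M(\tau)$ are rational.

**Theorem 3.3.1.** *Let $(z,g)$ be degenerating, with $N_1,\dots,N_n$ as in 3.1.3. Let $u\in V_{\mathbf Z}\cap W_0$ be a family such that $u\in\exp(z)gF^0$. Assume that its image in $\operatorname{gr}^W_0$ is constant and is killed by $N_1,\dots,N_n$. Then $u$ is constant, and $N_ju=0$ for all $j$.*

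By a *$j$-subquotient* we mean a quotient $E'/E''$ of two subspaces obtained from the $W^k_w$, $k\le j$, by sums and intersections. It is rational, and it inherits the operators $N_k$, $A_j$, $h_j$ and the MHS $(W^j,h_jF_j)$.

**Lemma 3.3.2.** *Let $E$ be a $j$-subquotient, and let $u$ be a family in a fixed coset of $E_{\mathbf Z}$ in $E$. Assume that $A_ju$ is bounded. If $j<n$, assume also that the distance from $u$ to $\Phi_j^0E$ is $O(y_{j+1}^{-\infty})$.*

*Then $u$ is constant, and $N_ku=0$ for $k>j$. If $u\ne0$, then $A_ju$ does not tend to $0$.*

*Proof.* We use downward induction on $j$, for all nilpotent orbits at once. The case $j=n$ is clear, as $A_n=1$. Assume the lemma for $j$. Let $E$ and $u\ne0$ satisfy its hypotheses for $j-1$.

On $E$, write $M=W^j$, $N=N_j$, $\lambda=\lambda_j$, $U=h_jF_j$ and $v=A_ju$. Write $\equiv$ for congruence modulo $O(y_j^{-\infty})$. The vectors and operators below grow at most polynomially in $y_j$, so they respect this congruence. By 3.1.4 (1) and 3.2.1,
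$$\exp(-i\lambda N)v\equiv(\text{an element of }U^0).\tag{1}$$

*Step 1: $u\in M_0$.* Let $\ell$ be the least integer with $u\in M_\ell$, and let $\bar u\neq 0$ be the image of $u$ in the $j$-subquotient $\operatorname{gr}^M_\ell E$. It lies in a fixed coset of a lattice.

The left side of (1) lies in $M_\ell$. Since $h_j\to1$ preserves $M$, we can choose the right side in $U^0\cap M_\ell$. Hence $A_j\bar u$ is congruent to an element of $U^0\operatorname{gr}^M_\ell E$. Equivalently, $\bar u$ is congruent to an element of $\Phi_j^0\operatorname{gr}^M_\ell E$.

If $\ell<0$, the limit $F_j^0\operatorname{gr}^M_\ell E$ contains no non-zero real vector. So $A_j\bar u\equiv0$, and then $\bar u=0$, a contradiction. Thus $\ell\ge0$.

The image of $A_{j-1}u$ in $\operatorname{gr}^M_\ell E$ is $\lambda^{\ell/2}A_j\bar u$, and it is bounded. So the induction hypothesis applies to $\bar u$. It shows that $\bar u$ is constant and that $A_j\bar u$ does not tend to $0$. Therefore $\ell=0$, and $A_{j-1}u$ does not tend to $0$.

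*Step 2: $v$ and $\lambda Nv$ are bounded.* Write $U=\exp(i\delta)\tilde U$ as in 1.1.5, and let $\tilde I^{p,q}$ be the bigrading of $(M,\tilde U)$. Both $\delta$ and this bigrading converge. The real operator $B=\lambda N+\delta$ lowers both $p$ and $q$, and $\exp(i\lambda N)U=\exp(iB)\tilde U$. Decompose
$$M_{0,\mathbf C}=\tilde I^{0,0}\oplus E_+\oplus E_-\oplus E_* ,$$
where the last three summands correspond to $p\ge0>q$, to $q\ge0>p$, and to $p,q<0$. Complex conjugation exchanges $E_+$ and $E_-$. The operator $B$ maps $\tilde I^{0,0}\oplus E_*$ into $E_*$, and it maps $E_\pm$ into $E_\pm\oplus E_*$.

Put $w=\exp(-iB)v$. By (1), the components of $w$ in $E_-$ and $E_*$ are $\equiv0$. So the $E_-$-component of $v=\exp(iB)w$ is $\equiv0$. As $v$ is real, the same holds for its $E_+$-component, and hence for that of $w$. Thus $w\equiv v_0$, where $v_0$ is the $\tilde I^{0,0}$-component of $v$. It is a real vector.

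Taking imaginary parts in $v\equiv\exp(iB)v_0$ gives $\sin(B)v_0\equiv0$. Since $B$ is nilpotent, $B$ is the product of $\sin B$ and a polynomial in $B$. Therefore
$$Bv_0\equiv0,\qquad v\equiv v_0 .$$
The vector $v_0$ is bounded, because it corresponds to a component of $A_j\bar u$. Hence $v$ and $\lambda Nv\equiv-\delta v$ are bounded.

*Step 3: $Nu\equiv0$.* The constant vector $c=N\bar u\in\operatorname{gr}^M_{-2}E$ is congruent to an element of $\Phi_j^{-1}$. Moreover, $y_{j+1}A_jc=NA_j\bar u$ is the image of $Nv$, so it tends to $0$ by Step 2.

Apply the induction hypothesis to the Tate twist $V(-1)$. For this twist, $\Phi_j^0$ and $A_j$ are replaced by $\Phi_j^{-1}$ and $y_{j+1}A_j$. It gives $c=0$, so $Nv\in M_{-3}$. But $Nv\equiv Nv_0\in\tilde I^{-1,-1}$. Hence $Nv\equiv0$, and so $Nu\equiv0$.

*Step 4.* Now $\exp(-iy_jN)u\equiv u$, so $u$ is congruent to an element of $\Phi_j^0E$. Also $A_ju=v$ is bounded. By the induction hypothesis, $u$ is constant and $N_ku=0$ for $k>j$. Finally, $N_ju$ is constant and tends to $0$, so it vanishes. ∎

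*Proof of Theorem 3.3.1.* Let $e\in\operatorname{gr}^W_0$ be the image of $u$. The vector $A_je$ is killed by $N_j$, because $A_j$ rescales $N_j$. So it lies in $W^j_0\operatorname{gr}^W_0$, on which $a_j$ is bounded. By downward induction on $j$, the vector $A_0e$ is bounded.

For an MHS $(W,U)$, the real linear map
$$W_0\to\operatorname{gr}^W_0\oplus\,(W_{0,\mathbf C}/U^0W_{0,\mathbf C})$$
is injective. For $U=h_0F_0\to F_0$, it sends $A_0u$ to $(A_0e,0)$. Hence $A_0u$ is bounded. Now apply 3.3.2 with $j=0$. ∎

## §4. Proofs of the main results

### §4.1. Local form of an object of $\mathcal M$

**4.1.1.** Let $T$ be an object over $S$. Let $(q,x):T\to\operatorname{toric}_\sigma\times\tilde D$ be a morphism with $\pi(q,x)=(q_S,F_S)$, and write $x=(b,F)$. Then $\operatorname{gr}_IH(q,F)=Q_T$. Each logarithm $z$ of $q$ defines a frame $\phi_z=(b+z',\nu_z)$, and
$$x(\phi_z)=\exp(z)x,\qquad\phi_{z+l}=\exp(l)\phi_z .$$
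We denote the resulting pre-LMH with level structure by $H(q,x)$. It is unchanged if $(q,x)$ is replaced by $(\mathbf e(a)q,\exp(-a)x)$ for a morphism $a:T\to\sigma_{\mathbf C}$.

Conversely, let $H\in\mathcal M(T)$. Let $\phi$ be a frame at a point over $t$, with cone $\sigma$. Choose a chart $c$ as in 1.1.4 and a logarithm $\zeta$ of $c$. Let $q_\phi:T\to\operatorname{toric}_\sigma$ be the germ induced from $c$ by $N_\phi$, and put
$$x_\phi=(b_\phi,F_\phi)=\exp(-N_\phi\zeta)x(\phi).$$
By 1.1.4, $x_\phi$ is a germ of a morphism $T\to\tilde D$. We have $H\simeq H(q_\phi,x_\phi)$ near $t$, and $\phi$ corresponds to $\phi_{N_\phi\zeta}$.

The next lemma is immediate for a fan, but it needs an argument for a weak fan.

**Lemma 4.1.2.** *For all $t'$ near $t$, the face $\sigma(q_\phi(t'))$ is transversal to $F_\phi(t')$.*

*Proof.* Call $t'$ *good* if this holds. The face in question is the smallest one containing $N_\phi C(t')$, so its filtration is $M(C(t'))$. Thus $t'$ is good if and only if this face is the cone of the frames at $t'$ obtained by continuing $\phi$.

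We show that the good set is open. By 1.1.1, this can be tested on analytic spaces over $T$, with the pulled back log structure. Any good point can take the place of $t$. So it is enough to show that $t$ is an interior point of the good set when $T$ is analytic.

Suppose that it is not. The good set is closed analytic on each of the finitely many strata of the log structure. By curve selection, we may assume that $T$ is a disc, that $t=0$, and that every $v\ne0$ is bad, with $C(v)$ equal to a fixed face $\kappa$ of $C(0)$. Then
$$c(v)=\mathbf e(\omega m+h(v))\,0_\kappa\qquad(v=e^{2\pi i\omega}),$$
where $h$ is holomorphic on the disc and $m$ is a lattice point. Adding to $m$ a large interior lattice point of $\kappa$, we make $m$ interior in $C(0)$. Put $N=N_\phi m$ and $F(v)=\exp(N_\phi h(v))F_\phi(v)$. Let $\rho_0$ be the face of $\sigma$ spanned by $N_\phi\kappa$.

For each $\omega$, the filtration $\exp(\omega N)F(v)$ is a specialization at $v$, in a frame continuing $\phi$. Since $\Sigma$ is countable, a single $\rho\in\Sigma$ is the cone of this frame for uncountably many $\omega$. By the identity theorem, $\rho$ is transversal to $\exp(\omega N)F(v)$ for all $\omega$.

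We may replace $\omega$ by $\omega+k$, $k\in\mathbf Z$, without changing $v$, and the transversality condition is polynomial in $k$. So $\rho$ is transversal to $\exp(\omega'N)F(v)$ for all $\omega'\in\mathbf C$ and all $v\neq0$. By continuity, the same holds for $v=0$.

Take $F^*=\exp(\omega'N)F(0)$ with $\operatorname{Im}\omega'$ large. It is a sufficiently twisted specialization at $0$, so $(M(\kappa),F^*)$ is an MHS. Both $\rho$ and $\rho_0$ are admissible and transversal to $F^*$. Both contain the image of the interior of $\kappa$ in their interiors, so both have the filtration $M(\kappa)$. By (WF), $\rho=\rho_0$. Then the points $v\ne0$ are good, a contradiction. ∎

### §4.2. Charts, and the proof of Theorem 2.2.2

**4.2.1.** Let $p=(s,\sigma,\exp(\sigma_{\mathbf C})x_0)\in D_{S,\Sigma}$, with $x_0=(b_0,F_0)$. Let $\mathfrak q$ be attached to $(\sigma,F_0)$ as in 1.2.5. Grade the nilpotent Lie algebra $\sigma'_{\mathbf C}\oplus\mathfrak q$ by minus the first Hodge index, with $\sigma'_{\mathbf C}$ in degree $1$. Then $\sigma_{\mathbf C}$ lies in degree $1$. Choose a complement $\mathfrak c$ of $\sigma_{\mathbf C}$ containing all degrees $\ge2$. It is an ideal. Hence
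$$\sigma_{\mathbf C}\times\mathfrak c\to\tilde D,\qquad(a,\xi)\mapsto\exp(a)\exp(\xi)x_0\tag{1}$$
is an open immersion. We write $\xi=(\xi',X)$.

Consider the morphism
$$\operatorname{toric}_\sigma\times\mathfrak c\to\operatorname{toric}_{\sigma'}\times\check D',\qquad(q,\xi)\mapsto\pi(q,\exp(\xi)x_0).$$
By (1) and the formula $\pi(\mathbf e(a)q,x)=\pi(q,\exp(a)x)$, its log derivative at $(0_\sigma,0)$ is identified with the derivative at $x_0$ of $(b,F)\mapsto(b,\exp(-b)\operatorname{gr}_IF)$. This is surjective. As the source and the target are log smooth, the morphism is log smooth near that point ([K89] 3.12).

Let $U$ be the base change to $S$ of such a neighborhood. It is strict over $\operatorname{toric}_\sigma$, and it contains the point $o=(s,0_\sigma,0)$.

Consider the strong subspace of $U$ on which $[X,\sigma(q)]=0$. Let $(l_k)$ be a basis of $L_\sigma$, with dual characters $q_k$. The subspace is the locus where the entries of $\sum_k[X,l_k]\,d\log q_k$ vanish in $\omega_u^1$. So it is a relative log manifold over $S$.

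By 3.1.2 and 3.2.2, there is a neighborhood $T_p$ of $o$ in this subspace such that, at each of its points, $(\tau,\exp(z)\exp(X)F_0)$ generates a nilpotent orbit. Here $q=\mathbf e(z)0_\tau$, and the condition does not depend on the choice of $z$. By 1.2.4,
$$H_p:=H(q,\exp(\xi)x_0)\in\mathcal M(T_p).$$

Let $\tilde T_p\subset D_{S,\Sigma}$ be the set of the points
$$(s_1,\ \tau,\ \exp(z+\tau_{\mathbf C})\exp(\xi)x_0)\qquad\text{with}\quad(s_1,\mathbf e(z)0_\tau,\xi)\in T_p .$$
By (1), $\exp(L_\sigma)\backslash\tilde T_p=T_p$ as sets.

**Proposition 4.2.2.** *Let $H\in\mathcal M(T)$, and let $\phi$ be a frame at a point over $t$. Consider the triples $(f,z,\alpha)$, where $f:(T,t)\to T_p$ is a germ over $S$, $z$ is a logarithm of $f^*q$, and $\alpha:H\simeq f^*H_p$ takes $\phi$ to $\phi_z$. Such a triple exists if and only if $p(\phi)\in\tilde T_p$, and it is then unique.*

*Proof.* The condition is necessary, since $p(\phi)$ is unchanged by pull-back.

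Assume it. The cone of $\phi$ is then a face of $\sigma$, and $x_\phi(t)$ lies in the image of 4.2.1 (1). So we can write $x_\phi=\exp(a)\exp(\xi)x_0$ for unique germs $a$ and $\xi$. Put $q=\mathbf e(a)q_\phi$ and $z=N_\phi\zeta+a$.

The pair $(q,\xi)$ sends $t$ to the point of $T_p$ below $p(\phi)$, and it defines a germ $f:T\to U$. By 4.1.2 and 1.2.5 (1), $f$ takes values in the subspace $[X,\sigma(q)]=0$. So it factors through $T_p$ near $t$. By 4.1.1, we obtain $\alpha$.

For any such triple, $z$ and $N_\phi\zeta$ have the same monodromy. So $a=z-N_\phi\zeta$ is holomorphic, and $x_\phi=\exp(a)\exp(\xi)x_0$. This determines $a$ and $\xi$, and hence $z$ and $f$. The isomorphism $\alpha$ is determined by its effect on one frame. ∎

**4.2.3.** *Proof of Theorem 2.2.2.* For $H\in\mathcal M(T)$, let $\mathcal I$ be the sheaf on $T$ of pairs $(f,\alpha)$, where $f$ is a morphism to $T_p$ over $S$ and $\alpha:H\simeq f^*H_p$. The logarithms of $f^*q$ form an $L_\sigma$-torsor, and the frames form a $\Gamma$-torsor. So 4.2.2 gives
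$$\mathcal I_t=\exp(L_\sigma)\backslash\{\gamma\in\Gamma\mid\gamma p(\phi)\in\tilde T_p\}.\tag{1}$$
The right side depends only on $p(\phi)$. Hence the formation of $\mathcal I$ commutes with every base change in $\mathcal B(\log)$. The étale space of $\mathcal I$, with the sheaves pulled back from $T$, therefore represents $T\times_{\mathcal M}T_p$. Its image contains $t$ when $p=p(\phi)$. ∎

### §4.3. Proof of Theorem 2.2.1

In this subsection, $I=\mathbf Z$.

**Proposition 4.3.1.** *For $k=1,2$, let $p_k=(s,\sigma_k,\exp(\sigma_{k,\mathbf C})x_k)\in D_{S,\Sigma}$. Let $\tilde u_k\in\tilde T_{p_k}$ be families whose images in $T_{p_k}$ tend to the base points. Assume that $\gamma\tilde u_1=\tilde u_2$ for a family $\gamma\in\Gamma$. Then*
$$\gamma\in\exp(L_{\sigma_2})\,\gamma_0\exp(L_{\sigma_1})$$
*for a constant $\gamma_0$ with $\gamma_0p_1=p_2$.*

*Proof.* Let $\tau_k$ be the cone of $\tilde u_k$. Then $\operatorname{Ad}(\gamma)\tau_1=\tau_2$, and with the notation of 4.2.1 we can write
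$$\gamma\exp(z_1)\exp(\xi_1)x_1=\exp(z_2)\exp(\xi_2)x_2 .\tag{1}$$
Multiplying $\gamma$ on the right by $\exp(L_{\sigma_1})$ and on the left by $\exp(L_{\sigma_2})$, we make the $\operatorname{Re}z_k$ bounded. Next add $(iv,\,i\operatorname{Ad}(\gamma)v)$ to $(z_1,z_2)$, with $v$ a large interior point of $\tau_1$. This preserves (1) and makes both $\operatorname{Im}z_k$ deep. By 3.1.2, the families $(z_k,\exp X_k)$ are degenerating.

The first components in (1) show that $\gamma'$ is bounded, hence constant, and that $(\operatorname{Im}z_1)'-(\operatorname{Im}z_2)'$ is bounded.

Let $\sigma_1\times\sigma_2$ act on $V=\operatorname{End}(H_{0,\mathbf R})$ by $u\mapsto N^{(2)}u-uN^{(1)}$. Together with the Hom filtration $F$ of the two Hodge filtrations in $x_1$ and $x_2$, it generates a nilpotent orbit (1.1.3). Put $z=(z_1,z_2)$ and $g(u)=\exp(X_2)\,u\exp(-X_1)$. Then $(z,g)$ is degenerating. By (1), the second component $u$ of $\gamma$ lies in $V_{\mathbf Z}\cap W_0$ and in $\exp(z)gF^0$.

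Write $\operatorname{Im}z=\sum y_j(N_j^{(1)},N_j^{(2)})+(\text{bounded})$ as in 3.1.3. Since $(\operatorname{Im}z_1)'-(\operatorname{Im}z_2)'$ is bounded, we have $(N_j^{(1)})'=(N_j^{(2)})'$. So these pairs kill the image of $u$ in $\operatorname{gr}^W_0V$, which is the constant $\exp(\gamma')$. By Theorem 3.3.1, $\gamma$ is constant and
$$\operatorname{Ad}(\gamma)N^{(1)}_j=N^{(2)}_j\qquad(1\le j\le n).$$
In particular, $\operatorname{Ad}(\gamma)\sigma_1$ and $\sigma_2$ have a common interior point.

We can now cancel the terms $iy_jN_j^{(k)}$ in (1) and pass to the limit. We get $\gamma\exp(\beta_1)x_1=\exp(\beta_2)x_2$ with $\beta_k\in\sigma_{k,\mathbf C}$. By (WF), $\operatorname{Ad}(\gamma)\sigma_1=\sigma_2$. Hence $\gamma p_1=p_2$. ∎

**Lemma 4.3.2.** *The stabilizer of $p=(s,\sigma,\exp(\sigma_{\mathbf C})x_0)$ in $\Gamma$ is $\exp(L_\sigma)$.*

*Proof.* Let $\gamma p=p$. Write $\gamma x_0=\exp(a_1+ia_2)x_0$ with $a_1,a_2\in\sigma_{\mathbf R}$. The first components give $\gamma'=a_1'$ and $a_2'=0$. So $\exp(-a_1)\gamma$ has first component $0$ and is trivial on $\operatorname{gr}^W$. Write it as $\exp(n)$, with $n$ a real element of $W_{-1}\operatorname{End}(H_{0,\mathbf R})$.

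The unipotent operator $\operatorname{Ad}(\exp n)$ permutes the extremal rays of $\sigma$. So a power of it is the identity on $\sigma_{\mathbf R}$, and then so is the operator itself. Thus $n$ commutes with $\sigma$. By 1.1.3 (1), $n\in M_{-1}$, where $M=M(\sigma)$ on $\operatorname{End}(H_{0,\mathbf R})$.

Since $\exp(n-ia_2)$ fixes $F_0$, we have $n-ia_2\in F^0$. The element $a_2$ has type $(-1,-1)$. So the image of $n$ in $\operatorname{gr}^M_{-1}$ is real and lies in $F^0$, and hence it vanishes. Now $n$ is a real element of $M_{-2}\cap F^{-1}$, so it has type $(-1,-1)$. The element $n-ia_2$ has type $(-1,-1)$ and lies in $F^0$, so it is zero. Hence $n=0$ and $\gamma=\exp(a_1)$. ∎

**4.3.3.** *Proof of Theorem 2.2.1.* We can shrink $T_p$ so that $\gamma\tilde T_p\cap\tilde T_p\ne\emptyset$ implies $\gamma\in\exp(L_\sigma)$. Otherwise, we could choose a counterexample in each neighborhood of the base point, and this would contradict 4.3.1 and 4.3.2.

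The stalks 4.2.3 (1) then have at most one element. So objects have no non-trivial automorphisms, and the $T_p$ are open subfunctors covering $\mathcal M$. They glue to a relative log manifold representing $\mathcal M$. By 4.2.2, two points of the charts are identified if and only if they have the same image in $\Gamma\backslash D_{S,\Sigma}$. This proves (i).

Suppose that the classes of $p_1$ and $p_2$ lie over the same point of $S$ and have no disjoint neighborhoods. Then there are families as in 4.3.1, so the two classes coincide. This proves (ii).

For a face $\tau$ of $\sigma$, the lattice $L_\tau$ is the same for $\Gamma$ and for $\exp(L_\sigma)$. So the two spaces in (iii) have the same charts near corresponding points. ∎

### §4.4. Proof of Theorem 2.2.3

**4.4.1.** The assertion is local on $T$. Near a point $t_0$, write $H=H(c,F)$, with $C=C(t_0)$ and $L=\pi_1(t_0^{\log})$. Then $e$ is an element of $\operatorname{gr}^W_0H_0$ killed by $C$.

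For $u\in H_0\cap W_0$ lifting $e$, put $K_u=\{N\in L_{\mathbf R}\mid Nu=0\}$ and
$$Y_u=\operatorname{Spec}\big(\mathbf C[(C\cap K_u)^\vee\cap L^*]\big)_{\rm an}.$$
This space maps to $\operatorname{toric}_C$ and to the torus $(L/L\cap K_u)\otimes\mathbf C^\times$. Let $\tilde Y_u\to Y_u$ be the pull-back of the universal covering of the torus, with coordinate $\bar z\in L_{\mathbf C}/K_{u,\mathbf C}$. Let $R_u$ be the closed subspace of $T\times_{\operatorname{toric}_C}\tilde Y_u$ defined by $\exp(-\bar z)u\in F^0$.

Let $T'$ be an object over $T$. In a trivialization $\nu_z$, a lift of $e$ over $T'$ is an element $u$ which is fixed by the local monodromy of $T'$ and satisfies $\exp(-z)u\in F^0$. The first condition says that $T'\to\operatorname{toric}_C$ factors through $Y_u$. The class of $z$ then gives a morphism to $\tilde Y_u$.

Replacing $z$ by $z+l$ replaces $u$ by $\exp(l)u$, and the stabilizer of $u$ is $L\cap K_u$. Hence the functor is represented by $R=\coprod R_u$, where $u$ runs over representatives of the $L$-orbits.

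**4.4.2.** We prove that $R\to T$ is proper. As $t_0$ is arbitrary, it is enough to show that a family in $R$ converges if its image $t$ tends to $t_0$.

A member of the family is given by $u$ and by a point $\mathbf e(z)0_\kappa\in Y_u$ with $u\in\exp(z)F^0(t)$. Here $\kappa$ is a face of $C\cap K_u$ which spans the face $C(t)$ of $C$. Translate $(z,u)$ by $L$, and add to $z$ a large interior element of $i\kappa$. In this way, we make $\operatorname{Re}z$ bounded and $\operatorname{Im}z$ deep in $C$.

Write $F(t)=\exp(X(t))F(t_0)$ as in 1.2.5. Then $[X(t),C(t)]=0$, so 3.1.2 and 3.3.1 apply. They show that $u$ is constant and that $N_j\in C\cap K_u$ for all $j$. So $\bar z$ is bounded, and each monomial in $(C\cap K_u)^\vee\cap L^*$ is bounded on the family. Hence the family converges in $R_u$.

The fibers of $R\to T$ are compact analytic subsets of a disjoint union of the Stein spaces $\tilde Y_u$. So they are finite.

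The image of $R$ is therefore a closed analytic subset of $T$. The closure in the last assertion of the theorem is the union of those components of this image which meet the locus of trivial log structure. ∎

## §5. Néron models

**Theorem 5.1.** *Let $Q=(H_{(w)})_{w\in\mathbf Z}$ be any log Hodge structures of weights $w$ on an object $S$ of $\mathcal B(\log)$, almost all zero. For $T$ strict over $S$, consider the isomorphism classes of LMH $H$ on $T$ with $\operatorname{gr}^WH=Q_T$ such that the weight filtration of $H_{\mathbf Q}$ (resp. $H_{\mathbf Z}$) splits locally on $T$. This functor is represented by a relative log manifold $J_1$ (resp. $J_0$) which is strict and separated over $S$.*

These are the *Néron model* and the *connected Néron model*. For polarizable $Q$, the theorem is [KNU] 6.1.1. The weak fans below, and the verification of (WF), are taken from [KNU] §6.2.

*Proof.* We may work locally on $S$, in the situation of §2 with $I=\mathbf Z$ and $\Gamma=G_{\mathbf Z}$. Each $H$ then has a unique level structure. Split $W$ on $H_0$, so that $\sigma'\subset\mathfrak g_{\mathbf R}$.

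Consider the cones $\sigma=\operatorname{Ad}(\upsilon)\tau'$, where $\tau'$ is a face of $\sigma'$ and $\upsilon$ is a rational automorphism which is trivial on $\operatorname{gr}^W$. Let $\Sigma_1$ consist of those for which $L_\sigma\to L'\cap\tau'_{\mathbf R}$ is bijective. Let $\Sigma_0\subset\Sigma_1$ consist of those for which $\upsilon$ can be taken integral. Both sets are closed under taking faces and are strongly compatible with $\Gamma$.

We check (WF). Let two of these cones have a common interior point $N$ and generate nilpotent orbits with the same $F$. They lie over the same face of $\sigma'$, so they are $\sigma$ and $\operatorname{Ad}(\upsilon)\sigma$ for some $\upsilon$. The first components show that $\upsilon$ commutes with $N$. By 1.1.3 (1), $\upsilon-1\in M_{-1}$, where $M=M(N,W)$ on endomorphisms. For $h\in\sigma$, the element $\operatorname{Ad}(\upsilon)h-h$ is real and lies in $M_{-3}\cap F^{-1}$. So it is zero, and the two cones coincide.

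Put $J_k=\Gamma\backslash D_{S,\Sigma_k}$, as in Theorem 2.2.1. Its charts are strict over $S$, by the condition on $L_\sigma$.

Let $T$ be strict over $S$. Then $C(t)$ is a face of $\sigma'$, and the first component of $N_\phi$ is the inclusion. So $H$ is of type $\Sigma_1$ (resp. $\Sigma_0$) at $t$ if and only if $N_\phi=\operatorname{Ad}(\upsilon)$ on $C(t)$ for a rational (resp. integral) $\upsilon$. For the "if" part, use 1.2.4 and the fact that the monodromy lies in $\Gamma$. This condition says that $W$ splits on the local system over a neighborhood of $t$. ∎

## §6. Examples and complements

In 6.1 and 6.3, let $\mathbf Z[j]$ be the ring with $j^2=-1$. We regard it as a lattice of rank two, so that $j$ is distinct from the scalar $i$. Given lattices $X,Y$ of equal rank and maps $N_1,N_2,\delta:Y\to X$, we consider the following pre-log Hodge structure of weight $-1$ on $\Delta^2$, with the log structure given by the two axes. Its lattice is $X\oplus Y$, its monodromy logarithms are $N_1$ and $N_2$, and
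$$F^0=\text{the graph of }z_1N_1+z_2N_2+i\delta .$$

**6.1.** *A case outside the earlier results.* Take $X=Y=\mathbf Z[j]$, $N_1=1$, $N_2=j$ and $\delta=0$. Every non-zero element of the cone is an isomorphism $Y_{\mathbf R}\to X_{\mathbf R}$. So the cone is admissible, and we obtain a log Hodge structure $E$.

Then $H'=E^{\otimes3}(-1)$ has weight $-1$ and Hodge types $(1,-2),\dots,(-2,1)$. It is not polarizable, even over $\mathbf R$. Indeed, a polarization would make $\langle\,\cdot\,,N_1^3\,\cdot\,\rangle$ and $\langle\,\cdot\,,N_2^3\,\cdot\,\rangle$ definite symmetric forms on $Y^{\otimes3}$. Then $N_1^{-3}N_2^3=j\otimes j\otimes j$ would have real eigenvalues, but its square is $-1$.

Theorem 5.1 gives Hausdorff Néron models for the intermediate Jacobians of $H'$.

**6.2.** *The absolute moduli space need not be Hausdorff.* For $\Gamma$ of finite index in $\operatorname{Aut}(H_0)$, Hausdorffness fails in general already on $\Gamma\backslash D$, as is classical for complex tori. We show that it can fail at the boundary even when $\Gamma$ is neat and acts properly and freely on $D$.

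Take $I=\emptyset$ and $H_0=\bigoplus_{k=1}^4\mathbf Ze_k$, pure of type $(0,-1)+(-1,0)$. Thus $D$ is the space of complex structures $J$ on $\mathbf R^4$. Let $K=\bigoplus_{k\le3}\mathbf Re_k$, and let $f$ be the fourth coordinate. For $v\in K$, put $N_v=f(\cdot)v$. Let
$$\Gamma=\{1+N_v\mid v\in K\cap H_0\}\simeq\mathbf Z^3,\qquad\Sigma=\{0,\ \mathbf R_{\ge0}N_{e_1},\ \mathbf R_{\ge0}N_{e_2}\}.$$
Then $\Sigma$ is a fan, strongly compatible with $\Gamma$.

The linear form $f\circ J$ on $K$ is non-zero, and it depends only on the $\Gamma$-orbit of $J$. Let $k(J)\in K$ be the shortest vector on which it equals $1$. The continuous map $D\to K$, $J\mapsto Jk(J)-e_4$, carries the action of $1+N_v$ to translation by $v$. So $\Gamma$ acts properly and freely on $D$.

For $w\in\mathbf C^2$, let $F_w^0$ be the kernel of the map $H_{0,\mathbf C}\to\mathbf C^2$ given by
$$e_1\mapsto(1,0),\quad e_2\mapsto(0,1),\quad e_3\mapsto(i,-i),\quad e_4\mapsto-w .$$
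We have $F_w\in D$ if and only if $\operatorname{Im}(w_1+w_2)\ne0$. For $k=1,2$, the pair $(\mathbf R_{\ge0}N_{e_k},F_0)$ generates a nilpotent orbit, with $M_{-2}=\mathbf Re_k$ and $M_{-1}=K$. For every positive integer $n$,
$$(1+N_{ne_3})\exp(inN_{e_2})F_0=F_{(in,0)}=\exp(inN_{e_1})F_0 .$$
So one sequence in $\Gamma\backslash D$ converges to the classes of both nilpotent orbits. These classes are distinct, since $\Gamma$ is commutative.

Thus [KNU] 2.5.5 has no analogue without polarization, even if $\Gamma\backslash D$ is assumed to be a Hausdorff manifold.

**6.3.** *Admissibility cannot be weakened.* Call a cone *weakly admissible* if $M(N,W)$ exists for each of its elements $N$ and depends only on the face spanned by $N$. This is [KNU] 1.2.6 (2). Suppose that this condition replaces 1.1.4 (1) in the definition of an LMH. We show that Theorem 5.1 then fails.

Take $X=Y=\mathbf Z[j]^2$ and
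$$N_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad N_2=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\delta=\begin{pmatrix}0&0\\1&j\end{pmatrix}.$$
The cone is weakly admissible, since $y_1N_1+y_2N_2$ is invertible for $y_2>0$. The imaginary part of the period matrix is
$$A(y)=\begin{pmatrix}y_2&y_1\\1&y_2+j\end{pmatrix},\qquad\det A(y)=y_2^2-y_1+jy_2\ne0\quad(y_2>0).$$
This gives 1.1.4 (3) for the zero face. For the ray of $N_1$, the middle graded piece has the period $i$, coming from the lower left entry of $\delta$, so it is a Hodge structure. For the faces containing $N_2$, the MHS is of Hodge–Tate type. Transversality is automatic. So we obtain a log Hodge structure $H'$ on $\Delta^2$ in the weak sense.

For $c\in X_{\mathbf C}$, let $H_c$ be the extension of $\mathbf Ze$ by $H'$ with split local system and with $F^0=F^0H'+\mathcal O\cdot(e+c)$. It is an LMH in the weak sense, because $c\in M(\tau)_{-1}$ for every face $\tau$.

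Take $c=(0,ij)$. At $z=(in^2,in)$, the lattice vector $(-n,1)\in Y$ has the period
$$iA(n^2,n)\begin{pmatrix}-n\\1\end{pmatrix}=c .$$
So $H_c$ splits at the points $(e^{-2\pi n^2},e^{-2\pi n})$, and these tend to the origin. It does not split at the origin, where the monodromy invariants of $H'_{\mathbf Z}$ form the lattice $X$, which does not contain $c$.

The sections defined by $H_c$ and by the trivial extension thus agree along a sequence and differ at its limit. Hence, for weak admissibility, no space separated over $\Delta^2$ represents the functor of the connected Néron model.
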